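\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bmp}{\mathbf{p}}
\newcommand{\bfp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Non-rational negative curves]{Non-rational negative curves and symbolic Rees rings of Ehrhart rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

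\begin{abstract}
Kurano gave conditions under which the negative curve on the blow-up of a weighted projective plane at a general point is rational, and asked whether it always is. We prove that its geometric genus is unbounded in every characteristic.

He also asked whether the symbolic Rees ring attached to the Newton polygon of a negative curve is Noetherian, and proved this in genus zero and in positive characteristic. We give a necessary and sufficient condition, and a counterexample of every positive genus in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field. For pairwise coprime positive integers $a$, $b$, $c$, let $\bmp_{a,b,c}\subset k[x,y,z]$ be the ideal of the monomial curve $(\lambda^a,\lambda^b,\lambda^c)$. Whether the symbolic Rees ring
\[
R_s(\bmp_{a,b,c})=\bigoplus_{j\ge0}\bmp_{a,b,c}^{(j)}t^j
\]
is Noetherian is a basic case of Cowsik's question. The first examples where it is not were found by Goto-Nishida-Watanabe~\cite{GNW}. Cutkosky~\cite{C} identified $R_s(\bmp_{a,b,c})[t^{-1}]$ with the Cox ring of the blow-up $Y_{a,b,c}$ of $\bP(a,b,c)$ at the point $(1,1)$ of the torus. This surface contains at most one curve of negative self-intersection other than the exceptional curve $E$. It is called the negative curve, and it largely governs finite generation.

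Kurano~\cite{K} studied the negative curve through its equation on the torus. He calls an irreducible $\varphi\in k[v^{\pm1},w^{\pm1}]$ an \emph{$r$-nct} if it vanishes to order $r$ at $(1,1)$ and its Newton polygon $P_\varphi$ has area less than $r^2/2$. For $r\ge2$, the polynomial $\varphi$ defines a negative curve $C_\varphi$ on the blow-up $Y_\varphi$ at $(1,1)$ of the toric surface of $P_\varphi$. The point $(1,1)$ corresponds to a prime ideal $\bmp_\varphi$ of the Ehrhart ring of $P_\varphi$.

The main theorem of \cite{K} relates eleven conditions on $\varphi$. It gives several sufficient conditions for $C_\varphi\simeq\bP^1_k$. It also shows that the extended symbolic Rees ring $R'_s(\bmp_\varphi)$ is Noetherian if $C_\varphi\simeq\bP^1_k$ or $\ch(k)>0$. Two questions are left open in \cite[Sections 1 and 4]{K}.
\begin{enumerate}
\item[(I)] Is the negative curve of $Y_{a,b,c}$ always rational?
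\item[(II)] Is $R'_s(\bmp_\varphi)$ always Noetherian?
\end{enumerate}

Laface-Ugaglia~\cite{LU} found a $5$-nct for which $C_\varphi$ has genus one. That example concerns $Y_\varphi$ rather than $Y_{a,b,c}$, and its ring $R'_s(\bmp_\varphi)$ is Noetherian (Example~\ref{exLU}). Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{GGK} constructed, in characteristic zero, a family of ``special'' negative curves on surfaces $Y_{a,b,c}$. They showed that the arithmetic genus of $C_\varphi$ is unbounded in this family, and left the geometric genus undetermined. Rationality is still a hypothesis in the recent criterion \cite[Theorem 3.1]{K26}. To our knowledge, neither question has been answered.

We shall answer both in the negative. For an integer $n\ge2$, put
\[
q_n=n^2+n-1,\qquad a_n=n(n+2),\qquad b_n=(n+1)q_n,\qquad c_n=b_nq_n-n^2a_n .
\]
For $n=2,3,4$, the triple $(a_n,b_n,c_n)$ is $(8,15,43)$, $(15,44,349)$, $(24,95,1421)$. These are the weights of the special family of \cite{GGK}, with $K=n+2$ in the notation used there. Our main result is as follows.

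\begin{Theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(a)] Let $n\ge2$, and assume that $\ch(k)$ is $0$ or divides $n$. Then $Y_{a_n,b_n,c_n}$ has a negative curve $C$ with $C.E=(n-1)(n+1)^2$, and the geometric genus of $C$ is
\[
\frac{(n+1)(n-2)}{2}.
\]
In particular, the geometric genus of the negative curves of the surfaces $Y_{a,b,c}$ is unbounded in every characteristic.

\item[(b)] Assume that $\ch(k)=0$ and that $n$ is a power of an odd prime. Let $\varphi$ be the equation on the torus of the curve in {\rm(a)}. Then $R'_s(\bmp_\varphi)$ is not Noetherian. Moreover, there are infinitely many $(a,b,c)$ such that $\varphi$ defines the negative curve of $Y_{a,b,c}$ and $R_s(\bmp_{a,b,c})$ is not Noetherian.

\item[(c)] Assume $\ch(k)=0$. For every $g\ge1$, the polynomial
\[
\varphi=w(1+v-3vw+v^2w^3)^{2g}(1-vw)^{2g+1}-v^{4g}(w-1)^{6g+1}
\]
is a $(6g+1)$-nct, $C_\varphi$ is a smooth curve of genus $g$, and $R'_s(\bmp_\varphi)$ is not Noetherian.

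\item[(d)] Let $\varphi$ be any $r$-nct with $r\ge2$, and put $e=-C_\varphi^2$. Fix an integer $m\ge1$ with $me>2p_a(C_\varphi)-2$. Then $R'_s(\bmp_\varphi)$ is Noetherian if and only if the restriction of $\cO_{Y_\varphi}(rC_\varphi+eE)$ to the scheme $mC_\varphi$ is a torsion line bundle.
\end{itemize}
\end{Theorem}

Part (d) contains Kurano's two results on $R'_s(\bmp_\varphi)$, and part (c) shows that they are optimal. Namely, for given $k$ and $g\ge0$, \emph{the ring $R'_s(\bmp_\varphi)$ is Noetherian for every $\varphi$ with $p_a(C_\varphi)=g$ if and only if $g=0$ or $\ch(k)>0$.} Since each of the eleven conditions in \cite{K} implies that $R'_s(\bmp_\varphi)$ is Noetherian, all eleven fail in (b) and (c).

In characteristic zero, the existence of the curves in (a) is due to \cite{GGK}. What is new in (a) is the geometric genus and the case of positive characteristic. Our plane model of these curves, and the polynomials in (c), were suggested by the recurrence relations in \cite{GGK}, but the proofs do not use those relations. Part (d) is an application of the methods of Zariski~\cite{Z}, Artin~\cite{A} and Cutkosky~\cite{C}. The use of a non-torsion class to obstruct finite generation goes back to \cite{Z}. On blown-up toric surfaces it was used by Castravet-Laface-Tevelev-Ugaglia~\cite{CLTU}, for curves of genus one and self-intersection zero.

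We construct the curves in Section~\ref{families} and finish the proof of the theorem in Section~\ref{rees}. We do not determine the full set of genera that occur on the surfaces $Y_{a,b,c}$; see Remark~\ref{open}.

\section{Preliminaries}\label{prelim}

We put $A=k[v^{\pm1},w^{\pm1}]$ and $\bfp=(v-1,w-1)A$, with $\bfp^j=A$ for $j\le0$. Let $P\subset\bR^2$ be a rational convex polygon with area $|P|>0$, and put
\[
h_P(\nu)=-\min_{\mathbf{x}\in P}\langle\mathbf{x},\nu\rangle .
\]
Let $A_{dP}$ be the space of Laurent polynomials supported in $dP$. The Ehrhart ring of $P$ is $E(P,\lambda)=\bigoplus_{d\ge0}A_{dP}\lambda^d$, and we put $\bmp_P=E(P,\lambda)\cap\bfp A[\lambda]$.

The toric surface $X_P=\Proj E(P,\lambda)$ carries the ample $\bQ$-divisor $\sum h_P(\nu)D_\nu$. Here $\nu$ runs over the primitive inner normals of the edges of $P$, and $D_\nu$ is the corresponding toric divisor. Let $Y_P$ be the blow-up of $X_P$ at $(1,1)$, let $E$ be the exceptional curve, and let $H$ be the pullback of this $\bQ$-divisor. Then $Y_P$ is $\bQ$-factorial, $H^2=2|P|$, $H.E=0$ and $E^2=-1$. As in \cite[Sections 2 and 4]{K}, we have
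\[
R'_s(\bmp_P)=\bigoplus_{d\ge0,\ j\in\bZ}(A_{dP}\cap\bfp^j)\lambda^dt^j=\bigoplus_{d\ge0,\ j\in\bZ}H^0(Y_P,\cO_{Y_P}(\lfloor dH\rfloor-jE)).
\]
We call $dH-jE$ the degree of the corresponding summand. This ring is Noetherian if and only if it is finitely generated over $k$. For $P=P_\varphi$ we write $Y_\varphi$ and $\bmp_\varphi$.

\begin{Definition}
A rational convex polygon $P$ is \emph{adapted} to an $r$-nct $\varphi$ if $P\supset P_\varphi$, every edge of $P$ meets $P_\varphi$, and $2|P|<r^2$.
\end{Definition}

Suppose that $P$ is adapted to $\varphi$, and let $C\subset Y_P$ be the proper transform of the curve $\varphi=0$. The order of $\varphi$ at $(1,1)$ is exactly $r$ by \cite[Proposition 3.3 (4)]{K}. Hence $C\sim H-rE$, and $e:=-C^2=r^2-2|P|$ is positive. We put
\begin{equation}\label{M}
M=rH-2|P|E\sim rC+eE .
\end{equation}
Since $M.C=0$ and $M.E=2|P|>0$, the $\bQ$-divisor $M$ is nef.

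If $P=P_\varphi$, then $H$ and $M$ are Cartier and $C=C_\varphi$ lies in the smooth locus of $Y_\varphi$. Let $B_\varphi$ be the number of lattice points on the boundary of $P_\varphi$. Adjunction gives
\begin{equation}\label{adj}
2p_a(C_\varphi)-2=C_\varphi^2+r-B_\varphi .
\end{equation}

\begin{Remark}\label{triangle}
Let $P$ be a triangle adapted to $\varphi$. Suppose that its primitive inner normals $\mathbf a_1,\mathbf a_2,\mathbf a_3$ generate $\bZ^2$ and satisfy $a\mathbf a_1+b\mathbf a_2+c\mathbf a_3=0$, where $a,b,c$ are pairwise coprime positive integers. Then $Y_P=Y_{a,b,c}$, and $C$ is its negative curve. The ring $R'_s(\bmp_P)$ is a Veronese subring of the Cox ring $R_s(\bmp_{a,b,c})[t^{-1}]$. So if $R'_s(\bmp_P)$ is not Noetherian, then neither is $R_s(\bmp_{a,b,c})$.
\end{Remark}

We shall construct $r$-ncts from pairs of functions on a curve, as was done for $\bP^1$ in \cite[Section 2]{LU}. Let $\Gamma$ be a smooth projective curve, and let $v,w$ be non-zero rational functions that generate $k(\Gamma)$. Let $\varphi\in A$ be the irreducible relation between them. For $Q\in\Gamma$ put $\nu_Q=(\ord_Qv,\ord_Qw)$, and put
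\[
E_\Gamma=\sum_{v(Q)=w(Q)=1}\min\{\ord_Q(v-1),\ord_Q(w-1)\}\,Q .
\]

\begin{Lemma}\label{dictionary}
\leavevmode
\begin{enumerate}
\item Let $\nu\in\bZ^2$ be primitive. The face of $P_\varphi$ on which $\langle\,\cdot\,,\nu\rangle$ is minimal has lattice length $\sum_Q m_Q$, where the sum is over the points with $\nu_Q=m_Q\nu$ and $m_Q>0$.
\item The order of $\varphi$ at $(1,1)$ is $\deg E_\Gamma$.
\item If $\varphi$ is an $r$-nct and $P$ is adapted to it, then the pullback of $M$ by $\Gamma\to Y_P$ is
\[
M_\Gamma=r\sum_{Q\in\Gamma}h_P(\nu_Q)\,Q-2|P|\,E_\Gamma .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) After a monomial change of coordinates and multiplication by a monomial, we may assume $\nu=(0,1)$, $\varphi\in k[v^{\pm1},w]$ and $\varphi(v,0)\ne0$. The length of the face is then $\dim_k k[v^{\pm1},w]/(\varphi,w)$. Computed on the normalization, this intersection number is the sum of $\ord_Qw$ over the points with $\ord_Qv=0<\ord_Qw$.

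(2) The multiplicity of a point of a plane curve is the sum of the multiplicities of its branches.

(3) The pullback of $E$ is $E_\Gamma$. Let $(\alpha,\beta)$ be a vertex of $P$ at which $\langle\,\cdot\,,\nu_Q\rangle$ is minimal. Then $Q$ maps to the affine toric chart of this vertex, on which $H=-\alpha\dv(v)-\beta\dv(w)$. So $Q$ has coefficient $h_P(\nu_Q)$ in the pullback of $H$.
\end{proof}

\section{Two families of $r$-ncts and their basic properties}\label{families}

We begin with the curves of Theorem~\ref{main}~(a). Fix $n\ge2$ and assume that $\ch(k)$ is $0$ or divides $n$. We write $q,a,b,c$ for $q_n,a_n,b_n,c_n$, and put $r=(n-1)(n+1)^2$. Note that
\begin{equation}\label{num}
a=q+n+1,\qquad b=na-1,\qquad r=nq-1 .
\end{equation}
Consider the polynomial
\[
F=(\sigma-1)(\tau^{n+1}-\sigma^n)-\sigma(\tau-1)^{n+1}\in\bZ[\sigma,\tau].
\]

\begin{Lemma}\label{plane}
The projective closure of $F=0$ is an integral curve of degree $n+1$. Its only singular point is a node at $(1,1)$. Hence its normalization $\Gamma$ has genus $(n+1)(n-2)/2$.
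\end{Lemma}

\begin{proof}
The top-degree form of $F$ is $(n+1)\sigma\tau^n-\tau^{n+1}-\sigma^{n+1}$, and $n+1\ne0$ in $k$. At a multiple root of this form we would have $\tau^n=\sigma^n$ and $\tau^n=n\sigma\tau^{n-1}$. This gives $n^n=1$ in $k$, which is false. So the curve is smooth at infinity.

The lowest-degree form of $F$ at $(1,1)$ is
\begin{equation}\label{node}
(\sigma-1)\bigl((n+1)(\tau-1)-n(\sigma-1)\bigr),
\end{equation}
so this point is a node. The line $\sigma=1$ meets the curve only at $(1,1)$. The line $\sigma=0$ meets it only at $(0,0)$, where $\partial F/\partial\sigma=(-1)^n\ne0$.

Suppose that $(\sigma,\tau)$ is a singular point with $\sigma\ne0,1$. From $\partial F/\partial\tau=0$ we get $\sigma(\tau-1)^n=(\sigma-1)\tau^n$. Then $0=F=(\sigma-1)(\tau^n-\sigma^n)$, and so
\[
\tau^n=\sigma^n,\qquad(\tau-1)^n=(\sigma-1)\sigma^{n-1}.
\]
Using these equations we find
\[
0=\partial F/\partial\sigma=\sigma^{n-1}\bigl((\tau-1)-n(\sigma-1)\bigr).
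\]
Therefore $\tau-1=n(\sigma-1)$ and $n^n(\sigma-1)^{n-1}=\sigma^{n-1}$. This is impossible if $n=0$ in $k$. If $\ch(k)=0$, write $\tau=\zeta\sigma$ with $\zeta^n=1$. Then $(\zeta-1)\sigma=(n-1)(\sigma-1)$, and hence
\[
(\zeta-1)^{n-1}=\frac{(n-1)^{n-1}}{n^n}.
\]
The left side is an algebraic integer and the right side is a rational number strictly between $0$ and $1$, a contradiction.

So the node is the only singular point. If the curve were a union of two curves, they would have intersection number at least $n\ge2$, which one node cannot provide. Thus the curve is integral, and its genus is $n(n-1)/2-1$.
\end{proof}

Let $Q_1,Q_2\in\Gamma$ be the branches of the node, with $Q_1$ tangent to $\sigma=1$. Let $Q_3=(0,0)$, and let $L$ be the divisor cut out by the line at infinity. We have
\[
F(0,\tau)=-\tau^{n+1},\qquad F(1,\tau)=-(\tau-1)^{n+1},\qquad F(\sigma,1)=(\sigma-1)(1-\sigma^n).
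\]
It follows that $\ord_{Q_3}\tau=1$ and
\begin{equation}\label{divs}
\begin{gathered}
\dv(\sigma)=(n+1)Q_3-L,\qquad \dv(\sigma-1)=nQ_1+Q_2-L,\\
\dv(\tau-1)=Q_1+Q_2+T-L .
\end{gathered}
\end{equation}
Here $T$ is an effective divisor of degree $n-1$. If $\ch(k)=0$, it consists of the $n-1$ distinct points $(\zeta,1)$ with $\zeta^n=1$ and $\zeta\ne1$. In positive characteristic $T$ is not assumed reduced, and it contains $Q_2$.

We define rational functions on $\Gamma$ by
\begin{equation}\label{vw}
\begin{gathered}
\gamma=-\frac{\tau(\sigma-1)\sigma^{n-1}}{(\tau-1)^{n+1}},\qquad
\mu=\frac{(\sigma-1)\tau^{n+2}}{\sigma(\tau-1)^{n+2}},\\
v=\frac{\mu}{\gamma^{n+2}}=(-1)^n\frac{(\tau-1)^{a}}{(\sigma-1)^{n+1}\sigma^{q}},\qquad
w=\frac{v^{-1}-\gamma}{1-\gamma}.
\end{gathered}
\end{equation}

\begin{Proposition}\label{special}
The functions $v,w$ generate $k(\Gamma)$, and the relation $\varphi$ between them is an $r$-nct. It defines the negative curve of $Y_{a,b,c}$. If $\ch(k)=0$, then $P_\varphi$ is, up to translation, the pentagon with vertices
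\[
(0,0),\quad(r-n^2,0),\quad(r,b),\quad(q-1,a-1),\quad(n-1,n).
\]
\end{Proposition}

\begin{proof}
Multiplying $F=0$ by $\tau/\bigl(\sigma(\tau-1)^{n+1}\bigr)$, we obtain
\begin{equation}\label{key}
1-\gamma=(\tau-1)(\mu-1).
\end{equation}
The definition of $w$ gives
\begin{equation}\label{w-1}
w-1=\frac{v^{-1}-1}{1-\gamma}=-\frac1\mu\Bigl(1+\gamma+\dots+\gamma^{n+1}+\frac1{\tau-1}\Bigr),
\end{equation}
where the second equality uses (\ref{key}). By (\ref{divs}),
\[
\dv(v)=nQ_1+qQ_2+aT-bQ_3 .
\]
Also, $\gamma$ has polar divisor $Q_1+nQ_2+(n+1)T$, and $\ord_{Q_3}\gamma=n^2$. In particular $v$ and $\gamma$ are not constant.

We can recover $\gamma$ from $v,w$ by (\ref{w-1}), then $\mu=v\gamma^{n+2}$, then $\tau$ by (\ref{key}), and finally $\sigma$ from the definition of $\mu$. Hence $k(\Gamma)=k(v,w)$.

Next we compute $\dv(w)$. Let $\Sigma$ be the support of $\dv(v)$. At a point outside $\Sigma$, the function $v$ is a unit and $\gamma$ and $1/(\tau-1)$ are regular. If $\gamma\ne1$ there, the first expression in (\ref{w-1}) is regular. If $\gamma=1$ there, then $\mu$ is a unit and the second expression is regular. So $w$ has no pole outside $\Sigma$.

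At a point of $Q_1+Q_2+T$, both $v^{-1}$ and $\gamma$ have poles, and $\ord(w-1)=-\ord v-\ord\gamma$. At $Q_3$ we have $\ord w=n^2$, because $b>n^2$. Therefore
\begin{equation}\label{divw}
\dv(w)=n^2Q_3+W-Z,\qquad Z=(n-1)Q_1+(n^2-1)Q_2+qT,
\end{equation}
where $W$ is effective and disjoint from $\Sigma$. We have $\deg Z=r$, so $\deg W=r-n^2$.

The zeros of $w-1$ lie outside $\Sigma$, and $v^{-1}-1=(w-1)(1-\gamma)$. Thus $E_\Gamma$ is the whole divisor of zeros of $w-1$. In particular
\begin{equation}\label{EZ}
E_\Gamma\sim Z,
\end{equation}
and $\varphi$ has order $r$ at $(1,1)$.

We now apply Lemma~\ref{dictionary}~(1). The points of $W$ give a bottom edge of length $r-n^2$. The point $Q_3$ gives an edge with inner normal $(-b,n^2)$ and length one. At each remaining point of $\Sigma$, the vector $\nu_Q$ is a non-negative combination of
\[
\nu_1=(n,-(n-1)),\qquad\nu_2=(q,-(n^2-1)),\qquad\nu_T=(a,-q).
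\]
The edges with these three normals have slopes $n/(n-1)>q/(n^2-1)>a/q$. So, after a translation, the lower boundary of $P_\varphi$ has vertices $(0,0)$, $(r-n^2,0)$, $(r,b)$, and all upper edges have slope at least $a/q$. If $\ch(k)=0$, then $\nu_{Q_1}=\nu_1$, $\nu_{Q_2}=\nu_2$, and $\nu_Q=\nu_T$ for each point $Q$ of $T$. This gives the stated pentagon.

Let $\Delta$ be the triangle bounded by the lines of the two lower edges and the line of slope $a/q$ through $(r,b)$. It contains $P_\varphi$, and each of its edges meets $P_\varphi$. By (\ref{num}), its left vertex is $(-1+q/a,0)$. Using $b(r+1-n^2)=r(r+1)$, we get
\[
2|\Delta|=b\Bigl(r+1-n^2-\frac qa\Bigr)=r(r+1)-nq+\frac qa=r^2-\frac{n+1}{a}<r^2 .
\]
Hence $\varphi$ is an $r$-nct and $\Delta$ is adapted to it. The primitive inner normals of $\Delta$ satisfy
\[
a\,(-b,n^2)+b\,(a,-q)+c\,(0,1)=0 .
\]
We have $\gcd(a,b)=\gcd(b,n)=1$ by (\ref{num}), and so also $\gcd(a,q)=1$. Therefore the normals generate $\bZ^2$, and $a,b,c$ are pairwise coprime. Remark~\ref{triangle} completes the proof.
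\end{proof}

We turn to the curves of Theorem~\ref{main}~(c). Assume $\ch(k)=0$ and fix $g\ge1$. Let $\Gamma'$ be the smooth projective model of
\begin{equation}\label{hyp}
\eta^2+\eta=\xi^{2g-1}-\xi^{-1}.
\end{equation}
With $y=\xi(\eta+\frac12)$ this becomes
\[
y^2=G(\xi),\qquad G(\xi)=\xi\Bigl(\xi^{2g}+\frac{\xi}{4}-1\Bigr).
\]

\begin{Lemma}\label{irr}
The polynomial $4\xi^{2g}+\xi-4$ is irreducible over $\bQ$. It has a root $\theta\in\bQ_2$ with $\theta\equiv4\pmod 8$.
\end{Lemma}

\begin{proof}
The $2$-adic Newton polygon has vertices $(0,2)$, $(1,0)$, $(2g,2)$. Since $2g-1$ is odd, the polynomial factors over $\bQ_2$ as $\xi-\theta$ times an irreducible polynomial, where $\theta$ has valuation $2$. If it were reducible over $\bQ$, then $\theta$ would be rational, hence equal to $\pm4$. Neither number is a root.
\end{proof}

So $G$ is separable and $\Gamma'$ has genus $g$. Let $O$ and $\infty$ be the points over $\xi=0$ and $\xi=\infty$. Put $u=\xi^{2g}$. In the coordinates $(\xi,\eta)$, put
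\[
U=\sum_{\zeta^{2g}=1}(\zeta,-1),\qquad U'=\sum_{\zeta^{2g+1}=1}(\zeta,-\zeta^{-1}).
\]
These two reduced divisors have only the point $R=(1,-1)$ in common. The polar divisor of $\eta$ is $O+(2g-1)\infty$. Substituting $\eta=-1$ in (\ref{hyp}) gives $\xi^{2g}=1$, and substituting $\eta=-u$ gives $(\xi^{2g}-1)(\xi^{2g+1}-1)=0$. Hence
\begin{equation}\label{divs2}
\begin{gathered}
\dv(\xi)=2O-2\infty,\qquad\dv(1+\eta)=U-O-(2g-1)\infty,\\
\dv(u+\eta)=U+U'-O-4g\infty .
\end{gathered}
\end{equation}
On $\Gamma'$ we define
\[
v=\xi^2(1+\eta)^2(u+\eta),\qquad w=\frac{u}{\xi(1+\eta)(u+\eta)} .
\]

\begin{Proposition}\label{everygenus}
These functions generate $k(\Gamma')$, and the relation between them is the polynomial $\varphi$ of Theorem~\ref{main}~{\rm(c)}. It is a $(6g+1)$-nct with $C_\varphi^2=-1$ and $C_\varphi\simeq\Gamma'$. Up to translation, $P_\varphi$ has vertices
\begin{equation}\label{pent}
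(0,0),\ \ (4g,-1),\ \ (6g+1,8g+1),\ \ (4g+1,6g+1),\ \ (4g-2,6g-3).
\end{equation}
\end{Proposition}

\begin{proof}
We have $vw=u\xi(1+\eta)$ and $vw^2=u^2/(u+\eta)$. By (\ref{hyp}), $u/w-vw=\xi\eta(1+\eta)=u-1$, that is,
\begin{equation}\label{key2}
1-vw=u(1-w^{-1}).
\end{equation}
Put $\chi=1+v-3vw+v^2w^3$. Solving these three equations in turn for $u$, $\eta$ and $\xi$, we obtain
\[
u=\frac{w(1-vw)}{w-1},\qquad1+\eta=\frac{\chi}{v(w-1)^2},\qquad\xi^{-1}=\frac{(1-vw)\chi}{v^2(w-1)^3}.
\]
So $k(\Gamma')=k(v,w)$, and $u\xi^{-2g}=1$ says that $\varphi$ vanishes on $\Gamma'$. Let $\varphi_0$ be the irreducible relation; it divides $\varphi$.

By (\ref{divs2}),
\[
\dv(v)=3U+U'+O-(8g+2)\infty,\qquad\dv(w)=4gO+(2g+1)\infty-2U-U'.
\]
Thus $\nu_O=(1,4g)$, $\nu_\infty=(-8g-2,2g+1)$ and $\nu_R=(4,-3)$. The $2g-1$ points of $U-R$ have $\nu_Q=(3,-2)$, and the $2g$ points of $U'-R$ have $\nu_Q=(1,-1)$. By Lemma~\ref{dictionary}~(1), $P_{\varphi_0}$ is the pentagon (\ref{pent}).

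Its horizontal width is $6g+1$, which is the degree of $\varphi$ in $v$. So $\varphi/\varphi_0$ is a power of $v$ times a Laurent polynomial in $w$. That Laurent polynomial divides $\varphi(0,w)=w$, so $\varphi/\varphi_0$ is a unit.

Put $r=6g+1$, the degree of the function $w$. The function $u$ is regular at the zeros of $w-1$. So (\ref{key2}) shows that $E_{\Gamma'}$ is the divisor of zeros of $w-1$. Hence $\varphi$ has order $r$ at $(1,1)$, and
\begin{equation}\label{E2}
E_{\Gamma'}\sim4gO+(2g+1)\infty .
\end{equation}

The quadrilateral with vertices $(0,0)$, $(4g,-1)$, $(6g+1,8g+1)$, $(4g,6g)$ has width $r$ and a vertical diagonal of length $r$, so its area is $r^2/2$. The pentagon is obtained from it by cutting off a triangle of area $1/2$ at $(4g,6g)$. Therefore $\varphi$ is an $r$-nct and $C_\varphi^2=-1$. Finally $B_\varphi=4g+2$, so $p_a(C_\varphi)=g$ by (\ref{adj}). This equals the genus of the normalization $\Gamma'$, so $C_\varphi$ is smooth.
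\end{proof}

\section{The symbolic Rees ring of the Ehrhart ring $E(P,\lambda)$}\label{rees}

The proof of Theorem~\ref{main} requires three more lemmas. The first is a form of Cutkosky's criterion~\cite{C}.

\begin{Lemma}\label{necessary}
Let $P$ be adapted to an $r$-nct $\varphi$, and assume that $R'_s(\bmp_P)$ is Noetherian. Then some positive multiple of $M$ is linearly equivalent to an effective Cartier divisor disjoint from $C$. In particular, if $\Gamma$ is the normalization of $C$, then $M_\Gamma$ is zero in $\Pic(\Gamma)\otimes\bQ$.
\end{Lemma}

\begin{proof}
Choose finitely many homogeneous generators of $R'_s(\bmp_P)$. Call a generator \emph{good} if its Laurent polynomial is not divisible by $\varphi$. A good generator defines an effective $\bQ$-divisor not containing $C$, so its degree has non-negative intersection with $C$. Let $\mathcal K\subset\bR H\oplus\bR E$ be the closed cone spanned by the degrees of the good generators.

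For rational $\epsilon>0$, the class $M+\epsilon H$ is ample by the Nakai-Moishezon criterion. Some multiple of it has a section that does not vanish on $C$. When this section is written as a polynomial in the generators, some monomial involves only good generators. Hence $M+\epsilon H\in\mathcal K$, and so $M\in\mathcal K$.

Since $M.C=0$, the degree of some good generator is a positive multiple of $M$. The divisor of this generator does not contain $C$ and has intersection number $0$ with it. So it is disjoint from $C$.
\end{proof}

\begin{Lemma}\label{nontorsion1}
Assume that $\ch(k)=0$ and that $n$ is a power of an odd prime $\ell$. On the curve $\Gamma$ of Lemma~\ref{plane}, the class of $Q_1-Q_2$ has infinite order.
\end{Lemma}

\begin{proof}
The curve and the two points are defined over $\bQ$. Blow up $\bP^2_{\bZ_\ell}$ along the section $(1,1)$, and take the proper transform of $F=0$. By Lemma~\ref{plane}, applied in characteristics $0$ and $\ell$, this is a smooth projective model of $\Gamma$ over $\bZ_\ell$. The two factors of (\ref{node}) give sections that restrict to $Q_1$ and $Q_2$ on both fibres.

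In characteristic $\ell$ we have $F(\sigma,1)=-(\sigma-1)^{n+1}$, so $T=(n-1)Q_2$. By (\ref{divs}), the divisor $D=(n-1)(Q_1-Q_2)$ is then the divisor of $(\sigma-1)/(\tau-1)$ on the special fibre. For an abelian scheme over $\bZ_\ell$ with $\ell$ odd, reduction is injective on $\bQ_\ell$-rational torsion points \cite[Appendix]{Katz}. So if $Q_1-Q_2$ were torsion, $D$ would be principal in characteristic $0$ as well. We shall show that it is not.

Let $S$ be the blow-up of $\bP^2_k$ at the node, let $E_0$ be its exceptional curve, and let $L_0$ be the pullback of a line. Then $\Gamma\sim(n+1)L_0-2E_0$ on $S$, and
\[
H^1(S,\cO_S(L_0-E_0-\Gamma))=H^1(S,\cO_S(-nL_0+E_0))=H^1(\bP^2,\cO(-n))=0 .
\]
Thus the lines through the node cut out the complete linear system $|L-Q_1-Q_2|$ on $\Gamma$. This system contains $(n-1)Q_1$. If $D\sim0$, it also contains $(n-1)Q_2$. The tangent line to the branch $Q_2$ would then meet the plane curve at the node with multiplicity $n+1\ge4$. But along this line
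\[
F\bigl(1+(n+1)s,\ 1+ns\bigr)\equiv\frac{n(n+1)^2}{2}s^3\pmod{s^4},
\]
so the multiplicity is $3$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{nontorsion2}
On the curve $\Gamma'$ given by {\rm(\ref{hyp})}, the class of $R-\infty$ has infinite order.
\end{Lemma}

\begin{proof}
Let $J$ be the Jacobian of $y^2=G(\xi)$ over $\bQ$. We use the $2$-descent maps \cite[Section 2]{S}. The polynomial $G$ is monic and separable of odd degree. So for a field $K\supset\bQ$ and a root $\rho\in K$ of $G$, there is a homomorphism $\delta_\rho:J(K)\to K^\times/(K^\times)^2$ with
\[
\delta_\rho(Q-\infty)=
\begin{cases}\xi(Q)-\rho&\text{if }\xi(Q)\ne\rho,\\ G'(\rho)&\text{if }\xi(Q)=\rho\end{cases}
\]
for every $K$-rational point $Q\ne\infty$.

The points of $J[2]$ correspond to the sets of roots of $G$ of even cardinality. By Lemma~\ref{irr}, only two such sets are Galois stable. Hence $J(\bQ)[2]=\{0,O-\infty\}$. Since $\delta_0(O-\infty)=G'(0)=-1$ is not a square, $O-\infty$ is not in $2J(\bQ)$. So $\{0,O-\infty\}$ is the whole $2$-primary torsion subgroup of $J(\bQ)$.

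Suppose that $R-\infty$ is torsion. Points of odd order lie in the kernel of every $\delta_\rho$. We have $\delta_0(R-\infty)=1$, so the $2$-primary component of $R-\infty$ is zero, and $R-\infty$ has odd order. Then $\delta_\theta(R-\infty)=1-\theta$ is a square in $\bQ_2$, where $\theta$ is the root in Lemma~\ref{irr}. This is false, because $1-\theta\equiv5\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Lemma~\ref{plane} and Proposition~\ref{special}.

\medskip
We prove (b), keeping the notation of Proposition~\ref{special}. For a $\bQ$-divisor $D$ on $\Gamma$, let $[D]$ be the class of $D-(\deg D)Q_3$ in $\Pic(\Gamma)\otimes\bQ$. Put $\delta=[Q_1]$. By (\ref{divs}),
\[
[L]=0,\qquad[Q_2]=-n\delta,\qquad[T]=(n-1)\delta .
\]
Hence $[Q_1-Q_2]=(n+1)\delta$, and $\delta\ne0$ by Lemma~\ref{nontorsion1}. By (\ref{divw}) and (\ref{EZ}),
\[
[W]=[E_\Gamma]=[Z]=(n-1)\bigl(1-n(n+1)+q\bigr)\delta=0 .
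\]
Let $P$ be any polygon adapted to $\varphi$. The points of $W$ contribute $h_P(0,1)W$ to the sum in Lemma~\ref{dictionary}~(3). Therefore
\[
[M_\Gamma]=r\bigl(h_P(\nu_1)+(n-1)h_P(\nu_T)-n\,h_P(\nu_2)\bigr)\delta .
\]
Now $n\nu_2=\nu_1+(n-1)\nu_T$. So the coefficient of $\delta$ vanishes only if $\langle\,\cdot\,,\nu_1\rangle$ and $\langle\,\cdot\,,\nu_T\rangle$ attain their minima on $P$ at a common point. By Lemma~\ref{necessary}, we conclude:
\begin{itemize}
\item[$(*)$] If an edge of $P$ has its inner normal in the interior of the cone spanned by $\nu_1$ and $\nu_T$, then $R'_s(\bmp_P)$ is not Noetherian.
\end{itemize}
The pentagon $P_\varphi$ has an edge with inner normal $\nu_2$. So $R'_s(\bmp_\varphi)$ is not Noetherian.

Next, let $a'/q'$ be a reduced fraction with $a/q<a'/q'<q/(n^2-1)$ and $\gcd(a',b)=1$. Let $\Delta'$ be the triangle obtained from $\Delta$ by replacing its upper side with the line of slope $a'/q'$ through the vertex $(q-1,a-1)$ of $P_\varphi$. Then $\Delta'$ contains $P_\varphi$, and each of its edges meets $P_\varphi$. As $a'/q'$ tends to $a/q$, the area $|\Delta'|$ tends to $|\Delta|<r^2/2$. So $\Delta'$ is adapted to $\varphi$ for infinitely many such fractions.

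With $c'=bq'-n^2a'$, the inner normals of $\Delta'$ satisfy
\[
a'(-b,n^2)+b\,(a',-q')+c'(0,1)=0 .
\]
They generate $\bZ^2$, and $a',b,c'$ are pairwise coprime. The normal $(a',-q')$ lies strictly between $\nu_2$ and $\nu_T$. By $(*)$ and Remark~\ref{triangle}, $\varphi$ defines the negative curve of $Y_{a',b,c'}$, and $R_s(\bmp_{a',b,c'})$ is not Noetherian.

\medskip
We prove (c). By Proposition~\ref{everygenus}, it remains to show that $R'_s(\bmp_\varphi)$ is not Noetherian. For a $\bQ$-divisor $D$ on $\Gamma'$, let $[D]$ now be the class of $D-(\deg D)\infty$ in $\Pic(\Gamma')\otimes\bQ$. By (\ref{divs2}) and (\ref{E2}),
\[
[O]=[U]=[U']=[E_{\Gamma'}]=0 .
\]
For the pentagon $P$ with vertices (\ref{pent}), we have
\[
h_P(3,-2)=0,\qquad h_P(4,-3)=2g-1,\qquad h_P(1,-1)=2g .
\]
Lemma~\ref{dictionary}~(3) gives
\[
[M_{\Gamma'}]=(6g+1)\bigl((2g-1)[R]+2g[U'-R]\bigr)=-(6g+1)[R].
\]
This is not zero by Lemma~\ref{nontorsion2}, and Lemma~\ref{necessary} applies.

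\medskip
Finally we prove (d). Write $Y=Y_\varphi$ and $C=C_\varphi$, and recall (\ref{M}). The ``only if'' part follows from Lemma~\ref{necessary}.

Conversely, assume that $\cO_Y(lM)$ is trivial on $mC$ for some $l>0$. For $j\ge m$, the kernel of $\Pic((j+1)C)\to\Pic(jC)$ is a quotient of $H^1(C,\cO_C(-jC))$. This group vanishes, since the line bundle has degree $je>2p_a(C)-2$. So $\cO_Y(lM)$ is trivial on $jC$ for every $j$.

Every curve on $Y$ meets $C\cup E$, because $C+rE\sim H$ is the pullback of an ample divisor. After replacing $l$ by a multiple, the divisor $lM-C\sim(lr-1)C+leE$ is positive on both $C$ and $E$. Hence it is ample by the Nakai-Moishezon criterion. By Serre vanishing, $H^1(Y,\cO_Y(jlM-jC))=0$ for large $j$. So a nowhere vanishing section of $\cO_{jC}(jlM)$ lifts to $Y$, and gives a divisor $D\in|jlM|$ disjoint from $C$.

The divisor $D$ does not contain $E$, since $E$ meets $C$. Therefore the base locus of $|jlM|$ lies in the finite set $D\cap(C\cup E)$. We now use two theorems of Zariski~\cite{Z}. A Cartier divisor with finite base locus is semi-ample, and the multi-section ring of finitely many semi-ample divisors is finitely generated (for the latter see also \cite[Lemma 2.8]{HK}). It follows that the subring $S$ of $R'_s(\bmp_\varphi)$ with degrees in the cone spanned by $H$ and $M$ is finitely generated.

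Take a homogeneous element whose degree $dH-iE$ lies outside this cone. If $i<0$, it is divisible by $t^{-1}$. Otherwise $(dH-iE).C<0$, and it is divisible by $\varphi\lambda t^r$. By induction on $d$, the ring $R'_s(\bmp_\varphi)$ is generated by $S$, $t^{-1}$ and $\varphi\lambda t^r$.
\end{proof}

\begin{Example}
Let $\ch(k)=0$. For $n=2$ we recover the rational negative curve of $Y_{8,15,43}$, found by Kurano-Matsuoka~\cite{KM}.

For $n=3$ we obtain a $32$-nct whose Newton polygon has vertices $(0,0)$, $(23,0)$, $(32,44)$, $(10,14)$, $(2,3)$. It defines the negative curve of $Y_{15,44,349}$, which has geometric genus $2$. The ring $R_s(\bmp_{15,44,349})$ is Noetherian by \cite{GGK}.

Now take $a'/q'=191/140$ in the proof of (b). Then $c'=4441$ and
\[
2|\Delta'|=\frac{44\cdot4443^2}{191\cdot4441}=\frac{868570956}{848231}<32^2 .
\]
So the same equation defines the negative curve of $Y_{191,44,4441}$, and $R_s(\bmp_{191,44,4441})$ is not Noetherian.
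\end{Example}

\begin{Example}\label{exLU}
Let $\ch(k)=0$. For $g=1$, Theorem~\ref{main}~(c) gives the $7$-nct
\[
w(1+v-3vw+v^2w^3)^2(1-vw)^3-v^4(w-1)^7 .
\]
Here $C_\varphi$ is the elliptic curve $s^2+\xi s=\xi^3-\xi$, with $s=\xi\eta$. The obstruction to finite generation is its non-torsion point $(1,-1)$.

In contrast, let $\varphi$ be the $5$-nct of \cite[Section 1]{LU}. It is symmetric in $v$ and $w$, and $C_\varphi$ is smooth of genus one with $C_\varphi^2=-1$. The involution $v\leftrightarrow w$ acts non-trivially on $C_\varphi$. It has a fixed point there, because $C_\varphi.E=5$ is odd. So it acts as $-1$ on $\Pic^0(C_\varphi)$. It also preserves $\cO_{C_\varphi}(5C_\varphi+E)$, which is therefore $2$-torsion. By Theorem~\ref{main}~(d) with $m=1$, the ring $R'_s(\bmp_\varphi)$ is Noetherian. Thus both behaviours occur in genus one.
\end{Example}

\begin{Remark}\label{open}
In characteristic zero, every genus occurs for the curves $C_\varphi$. On the surfaces $Y_{a,b,c}$ we have obtained only the genera $0,2,5,9,14,\dots$. We do not know whether the others occur there, even genus one. Nor do we know whether Theorem~\ref{main}~(b) holds for every $n\ge3$. The hypothesis on $n$ is used only in Lemma~\ref{nontorsion1}.
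\end{Remark}

\end{document}
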